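\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof for optimistic and pessimistic games]{A short proof of the inclusion theorem for optimistic and pessimistic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the actions of some agents change what is feasible for others, the value of a coalition depends on when it gets to choose. Atay and Trudeau prove two inclusions between the anti-cores and cores of the games in which coalitions choose first or last. Under negative externalities, they go on to show that the anti-core of the optimistic game is a non-empty subset of the core of the pessimistic game. We prove these results in a few lines, by comparing allocations with the revenues at a feasible action profile. The proof needs neither balancedness nor a formula for the pessimistic value. In fact, the formula used in the original argument can fail when there are ties. The same comparison gives the inclusion between the optimistic anti-core and the pessimistic core under positive externalities.
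\end{abstract}
\maketitle

\section{Introduction}

A cooperative game records what each group of agents can obtain, and these values guide the division of a joint surplus. If agents compete for a resource, or build on each other's work, a group has no single obvious value. Favorable assumptions about the order of moves give an upper bound on what it should receive, and unfavorable ones give a lower bound.

\citet{AT} relate the two kinds of bounds in a general model of feasibility externalities. A coalition obtains $v^F$ if it chooses first. If it chooses last, it obtains $v^L_{\min}$ or $v^L_{\max}$, according to how the complement breaks ties. Allowing some members to move before the complement and the others after it leads to an optimistic value $v^o$ and a pessimistic value $v^p$. Write $\cC$ for the core and $\cA$ for the anti-core. Their main theorem and its companion existence result are as follows.
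\begin{enumerate}
\item \textbf{Inclusion} (their Theorem 2). In every problem,
\[
\cA(v^F)\subseteq\cC(v^L_{\min})\quad\text{and}\quad\cA(v^L_{\max})\subseteq\cC(v^F).
\]
\item \textbf{Non-emptiness} (their Theorem 3 and Corollary 2). Under negative externalities,
\[
\emptyset\neq\cA(v^o)\subseteq\cC(v^p).
\]
\end{enumerate}

The original argument has four steps. The first two transform three-stage optimization problems to obtain $v^o=v^F$ and $v^p=v^L_{\min}$. The third rewrites the core and the anti-core as systems of two-sided bounds and compares them. The fourth sums inequalities against balanced weights and invokes the theorem of \citet{B63} and \citet{S67}.

We work directly with action profiles. One profile gives both inclusions in the first result, and strengthens one of them. One inequality then gives both $v^o=v^F$ and a point of the anti-core, which yields the second result. No outside theorem is used, and the identity $v^p=v^L_{\min}$, the most delicate of the four steps, is not needed. We show that this identity is false in general and prove it when there are no ties.

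\subsection{Related literature}
The only earlier proof we know of is that of Atay and Trudeau.\footnote{All numbering, comparisons and corrections refer to the arXiv text. Of the journal version \citep{AT26} we have seen only the abstract.} Our proof shortens theirs and keeps two of its ingredients: sequential choices produce a feasible profile, and under negative externalities no coalition earns more at an optimal profile than by choosing first. The allocation in our Theorem~\ref{thm:neg} is also present in their balancedness computation. Their proof of the inclusion result was already short, so the larger saving is in the passage to the optimistic and pessimistic games.

Turning an upper bound for a coalition into a lower bound for its complement is the usual duality between core and anti-core; see \citet{O16}. Bounding a coalition's payoff by its welfare at its favorite alternative is the stand-alone test of \citet{M92}, studied further by \citet{BF19}. Such a bound is a maximum of additive functions. That a maximizing additive function supplies a point of the anti-core is a familiar idea from the study of XOS valuations; see \citet{F09}.

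\medskip
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:model} describes the model. Section~\ref{sec:main} proves the two results and then examines the pessimistic value. Section~\ref{sec:ext} treats positive externalities, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prel}

Let $N$ be a finite set of agents. A coalition $S\subseteq N$ is \emph{proper} if $\emptyset\ne S\ne N$. A \emph{game} is a function $v:2^N\to\mathbb{R}$ with $v(\emptyset)=0$. For $x\in\mathbb{R}^N$, put $x(S)=\sum_{i\in S}x_i$. The \emph{core} and the \emph{anti-core} of $v$ are
\begin{align*}
\cC(v)&=\{x\in\mathbb{R}^N: x(N)=v(N),\ x(S)\ge v(S)\text{ for all proper }S\},\\
\cA(v)&=\{x\in\mathbb{R}^N: x(N)=v(N),\ x(S)\le v(S)\text{ for all proper }S\}.
\end{align*}
Lowering the values of proper coalitions can only enlarge the core.

\section{The Model}\label{sec:model}

Agent $i$ has an action set $\mathbb{A}_i$, containing a null action $\ominus_i$, and a revenue function $R_i:\mathbb{A}_i\to\mathbb{R}$. We write $R_S(a)=\sum_{i\in S}R_i(a_i)$, which depends only on $a_S$. The feasible profiles form a set $f_N\subseteq\prod_{i\in N}\mathbb{A}_i$ that contains $\ominus_N$. Given the actions of the others, the feasible actions and the best replies of $S$ are
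\[
f_S(a_{N\setminus S})=\{a_S:(a_S,a_{N\setminus S})\in f_N\},\qquad
\mu_S(a_{N\setminus S})=\operatorname*{arg\,max}_{a_S\in f_S(a_{N\setminus S})}R_S(a_S).
\]
The first formula is the feasibility complementarity condition of \citet{AT}. Like them, we assume that the maxima and minima defining the values below are attained. Let $\cP$ be the class of these problems. The value of the grand coalition is
\[
V=\max_{a\in f_N}R_N(a).
\]

\subsection{Externalities}
A problem has \textbf{negative externalities}, written $P\in\cP^-$, if $f_S(a_{N\setminus S})\subseteq f_S(\ominus_{N\setminus S})$ for all $S$ and $a_{N\setminus S}$. Equivalently,
\begin{equation}\label{eq:neg}
a\in f_N\quad\Longrightarrow\quad(a_S,\ominus_{N\setminus S})\in f_N\ \text{ for all }S\subseteq N.
\end{equation}
It has \textbf{positive externalities}, written $P\in\cP^+$, if $f_S(a_{N\setminus S})\supseteq f_S(\ominus_{N\setminus S})$ for all $S$ and all $a_{N\setminus S}\in f_{N\setminus S}(\ominus_S)$.

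Each of $\cP$, $\cP^-$ and $\cP^+$ contains the class of the same name in \citet{AT}. For $\cP^-$ this needs a word, since they impose the defining inclusion only for $a_{N\setminus S}\in f_{N\setminus S}(\ominus_S)$. However, they also make the standing assumption that $\ominus_S\in f_S(a_{N\setminus S})$ for all $S$ and $a_{N\setminus S}$, and this alone implies \eqref{eq:neg}. We do not make that assumption, which would exclude problems such as the following.

\begin{example}
In a bankruptcy problem with estate $E>0$, agent $i$ takes an amount $a_i$ between $\ominus_i=0$ and his claim, and $R_i(a_i)=a_i$. A profile is feasible if $\sum_i a_i\le E$, so \eqref{eq:neg} holds. Yet if two of three agents each take $E$, no action of the third makes the profile feasible.
\end{example}

\subsection{Defining cooperative games}
Let $S$ be proper and $T\subseteq S$. Suppose that $T$ moves first, $N\setminus S$ replies optimally, and $S\setminus T$ replies optimally to both. We call the resulting profile $a$ a \emph{$(T,S)$-play}. Formally,
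\[
a_T\in f_T(\ominus_{N\setminus T}),\qquad
a_{N\setminus S}\in\mu_{N\setminus S}(a_T,\ominus_{S\setminus T}),\qquad
a_{S\setminus T}\in\mu_{S\setminus T}(a_T,a_{N\setminus S}).
\]
Every play belongs to $f_N$, because its last move is feasible given the earlier ones. Let $\Pi(a_T)$ be the set of $(T,S)$-plays that open with $a_T$, and put
\[
v^{T\subseteq S}_{\max}=\max_{a_T\in f_T(\ominus_{N\setminus T})}\ \max_{a\in\Pi(a_T)}R_S(a),\qquad
v^{T\subseteq S}_{\min}=\max_{a_T\in f_T(\ominus_{N\setminus T})}\ \min_{a\in\Pi(a_T)}R_S(a).
\]
For $T=S$, both equal the value of choosing first,
\[
v^F(S)=\max_{a_S\in f_S(\ominus_{N\setminus S})}R_S(a_S).
\]
The values of choosing last, and the optimistic and pessimistic values, are
\begin{align*}
v^L_{\max}(S)&=v^{\emptyset\subseteq S}_{\max},& v^o(S)&=\max_{T\subseteq S}v^{T\subseteq S}_{\max},\\
v^L_{\min}(S)&=v^{\emptyset\subseteq S}_{\min},& v^p(S)&=\min_{T\subseteq S}v^{T\subseteq S}_{\min}.
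\end{align*}
All five games assign $0$ to $\emptyset$ and $V$ to $N$.\footnote{At $S=N$ the formulas always return $V$, except possibly for $v^p$. They do so for $v^p$ as well under \eqref{eq:neg}, and hence in every problem of Atay and Trudeau, because any $T$ can open with its part of an optimal profile.} These are the games of \citet{AT}. By definition,
\begin{equation}\label{eq:order}
v^p\le v^F\le v^o\qquad\text{and}\qquad v^p\le v^L_{\min}\le v^L_{\max}\le v^o.
\end{equation}

\section{Main results}\label{sec:main}

If $x(N)=V$ and $a\in f_N$, then $x(N)\ge R_N(a)$. Hence, for every coalition $S$,
\begin{equation}\label{eq:key}
x(S)\le R_S(a)\quad\Longrightarrow\quad x(N\setminus S)\ge R_{N\setminus S}(a).
\end{equation}
We obtain the inclusion theorem by applying this to the two sides of one play.

\begin{theorem}\label{thm:main}
For all $P\in\cP$:
\begin{enumerate}[(i)]
\item $\cA(v^F)\subseteq\cC(v^L_{\max})\subseteq\cC(v^L_{\min})\subseteq\cC(v^p)$;
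\item $\cA(v^L_{\max})\subseteq\cC(v^F)\subseteq\cC(v^p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any proper $S$, the $(\emptyset,S)$-play that is best for $S$ pays $v^F(N\setminus S)$ to $N\setminus S$ and $v^L_{\max}(S)$ to $S$. So by \eqref{eq:key}, every $x\in\cA(v^F)$ has $x(S)\ge v^L_{\max}(S)$, and every $x\in\cA(v^L_{\max})$ has $x(N\setminus S)\ge v^F(N\setminus S)$. The inclusions between cores follow from \eqref{eq:order}.
\end{proof}

Part (i) is stronger than the original statement: the lower bounds are met even when the complement breaks ties in favor of $S$. We turn to negative externalities.

\begin{theorem}\label{thm:neg}
Let $P\in\cP^-$, let $a^*\in f_N$ satisfy $R_N(a^*)=V$, and put $y_i=R_i(a_i^*)$. Then $v^o=v^F$ and
\[
y\in\cA(v^o)\subseteq\cC(v^p).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:neg}, $R_S(a)\le v^F(S)$ for every $a\in f_N$ and every $S$. Taking for $a$ a play that attains $v^o(S)$ gives $v^o\le v^F$, so $v^o=v^F$ by \eqref{eq:order}. Taking $a=a^*$ gives $y\in\cA(v^F)$. The inclusion is now Theorem~\ref{thm:main}(i).
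\end{proof}

This completes the proof of Theorems 2 and 3 and Corollaries 1 and 2 of \citet{AT}. Nothing below is needed for those results.

Their Theorem 1, on which their route relies, asserts three identities: $v^o=v^F$ and $v^p=v^L_{\min}$ under negative externalities, and $v^p=v^F$ under positive externalities. We have just proved the first. The second fails, even under their standing assumption.

\begin{example}\label{ex:tie}
Let $N=\{1,2,3\}$, $\mathbb{A}_1=\mathbb{A}_3=\{\ominus,\ell,r\}$ and $\mathbb{A}_2=\{\ominus,g\}$. An agent earns $1$ if active and $0$ otherwise. The only infeasible profiles are $(\ell,g,r)$ and $(r,g,\ell)$. Every profile with an inactive agent is feasible, so the standing assumption holds and externalities are negative.

Take $S=\{1,2\}$. If $S$ chooses last, agent 1 copies agent 3 and agent 2 chooses $g$. Thus $v^L_{\min}(S)=2$. Now let $T=\{1\}$. If agent 1 stays inactive, $S$ earns $1$. If he chooses $\ell$ or $r$, the opposite action is a best reply for agent 3, and it forces agent 2 to stay inactive. Therefore
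\[
v^p(S)\le v^{\{1\}\subseteq S}_{\min}=1<2=v^L_{\min}(S).
\]
\end{example}

The original proof observes that $T$ can leave a given maximizer of the complement available. But once $T$ has moved, a different maximizer may be the worst one for $S$. The next result proves the second identity when there are no ties. It also proves the third, since every problem of Atay and Trudeau satisfies \eqref{eq:neg}. The idea of letting $T$ open with its part of a plan for $S$ is theirs.

\begin{proposition}\label{prop:pess}
Suppose that $P$ satisfies \eqref{eq:neg}, and let $S$ be proper.
\begin{enumerate}[(i)]
\item If $\mu_{N\setminus S}(\ominus_S)$ is a singleton, then $v^p(S)=v^L_{\min}(S)$.
\item If $P\in\cP^+$, then $v^p(S)=v^F(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=\mu_{N\setminus S}(\ominus_S)$. In case (i), let $c_S$ be a best reply to the element of $M$. In case (ii), let $c_S\in\mu_S(\ominus_{N\setminus S})$. In both cases $R_S(c_S)$ is the claimed value, and $(c_S,b)\in f_N$ for all $b\in M$.

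Fix $T\subseteq S$. By \eqref{eq:neg}, $T$ can open with $c_T$, and
\[
M\subseteq f_{N\setminus S}(c_T,\ominus_{S\setminus T})\subseteq f_{N\setminus S}(\ominus_S).
\]
So the best replies to this opening are exactly the elements of $M$, and after each of them $S\setminus T$ can choose $c_{S\setminus T}$. Thus $v^{T\subseteq S}_{\min}\ge R_S(c_S)$ for all $T$, that is, $v^p(S)\ge R_S(c_S)$. The reverse inequality is in \eqref{eq:order}.
\end{proof}

\section{Extensions}\label{sec:ext}

Under positive externalities, \citet{AT} obtain $\cA(v^o)\subseteq\cC(v^p)$ provided that $v^o=v^L_{\max}$. Applying \eqref{eq:key} to a different play removes this condition.

\begin{theorem}\label{thm:pos}
For all $P\in\cP^+$, we have $\cA(v^o)\subseteq\cC(v^F)\subseteq\cC(v^p)$.
\end{theorem}

\begin{proof}
For any proper $S$, choose $T$ and a $(T,S)$-play $a$ with $R_S(a)=v^o(S)$. Since $(a_T,\ominus_{S\setminus T})\in f_S(\ominus_{N\setminus S})$, positive externalities give $f_{N\setminus S}(a_T,\ominus_{S\setminus T})\supseteq f_{N\setminus S}(\ominus_S)$. The complement optimizes over the larger set, so $R_{N\setminus S}(a)\ge v^F(N\setminus S)$. By \eqref{eq:key}, every $x\in\cA(v^o)$ has $x(N\setminus S)\ge v^F(N\setminus S)$. The second inclusion follows from \eqref{eq:order}.
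\end{proof}

The next example shows that Theorem~\ref{thm:pos} can be informative when $\cA(v^L_{\max})$ is empty.

\begin{example}
Each of three agents is either inactive, earning $0$, or active, earning $1$. The feasible sets of active agents are $\emptyset$, $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$. This family is closed under unions, so externalities are positive, and $V=3$.

We have $v^L_{\max}(\{1,3\})=v^L_{\max}(\{2\})=1$, so $\cA(v^L_{\max})=\emptyset$. On the other hand, $T=S\cap\{1\}$ allows all members of $S$ to be active. Hence $v^o(S)=|S|$ for all $S$, and $\cA(v^o)=\{(1,1,1)\}$.

Here \eqref{eq:neg} fails, and so does the conclusion of Proposition~\ref{prop:pess}(ii). Agent 2 must stay inactive if he moves first alone, so $v^p(\{1,2\})\le1<2=v^F(\{1,2\})$.
\end{example}

\section{Concluding remarks}\label{sec:conc}

Each inclusion of an anti-core in a core above has the same cause: some feasible profile pays a coalition its upper bound and pays the complement at least its lower bound. Under negative externalities, the revenues at an optimal profile respect all the bounds without any transfers. Neither fact requires knowing which order of moves is worst for a coalition. This is why the results of Atay and Trudeau on cores and anti-cores proved here hold even in problems like Example~\ref{ex:tie}, where choosing last is not the worst case.

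\end{document}
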